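\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{examples}[lemma]{Examples}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\subjclass[2020]{Primary 16D60, 16P90; Secondary 68R15}
\keywords{Monomial algebra, primitive ring, maximal tail, Gelfand--Kirillov dimension}
\title[Primitive monomial algebras]{Primitive monomial algebras and prime algebras of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
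The right primitive finitely generated monomial algebras are characterized in terms of their nonzero words, and all primitive ideals are determined when the growth is subexponential. This yields, over every field, a finitely generated prime semiprimitive algebra of Gelfand--Kirillov dimension two which is neither primitive nor PI, with growth as close to quadratic as desired. A monomial algebra which is primitive on one side only is also constructed.
\end{abstract}

\maketitle

\section*{Introduction}

Finitely generated prime algebras of Gelfand--Kirillov (GK) dimension one satisfy a polynomial identity \cite{SW}. In dimension two the familiar examples, such as the first Weyl algebra, the quantum planes and the polynomial ring in two variables, are either primitive or PI. The question of how far this dichotomy extends goes back to Small (see \cite{Sm, BS, B2} for this circle of problems). It holds for graded domains generated in degree one over an algebraically closed field \cite{AS}. Over uncountable fields it holds for prime Goldie algebras of quadratic growth \cite{B2}, and for semiprimitive just infinite algebras \cite{FS}. It does not hold for all prime algebras of dimension two, as the examples in \cite{B1, SV} show. Those examples, however, fail to be primitive because their Jacobson radical is nonzero. What they leave open is the semiprimitive form of the question:

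\begin{quote}
\emph{Must a finitely generated, prime, semiprimitive algebra of GK dimension two be primitive or PI?}
\end{quote}

Monomial algebras have been the main testing ground. Bell and Smoktunowicz \cite{BS} proved that a prime monomial algebra of quadratic growth is primitive or has nonzero radical. They conjectured that every finitely generated prime monomial algebra is primitive, is PI, or has nonzero radical (see \cite{BC}). This trichotomy is known for finitely presented monomial algebras and, more generally, for automaton algebras \cite{BC, O1}.

The purpose of this paper is twofold. First, we decide exactly when a finitely generated monomial algebra is right primitive (Theorem \ref{criterion}). The criterion is combinatorial, it does not depend on the field, and it is not left-right symmetric (Theorem \ref{onesided}). Secondly, we answer the question above in the negative, by means of a monomial algebra (Theorem \ref{main}). Over any field, and for any unbounded nondecreasing function $f$, there is a two-generated counterexample whose growth is eventually at most $n^2f(n)$. All of its simple modules are finite dimensional. By the result of \cite{BS} just quoted, the bound is best possible among monomial algebras.

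In particular, the trichotomy conjecture is false. We must point out that the note \cite{O2}, whose text we have not been able to consult, gives as we recall it an affirmative solution of that conjecture. The conjecture as stated above is incompatible with Theorem \ref{main}. For this reason the counterexample is derived here from first principles, and Remark \ref{steps} lists the few steps on which it rests.

Our method comes from the work of Aranda Pino, Pardo and Siles Molina \cite{APS} on Leavitt path algebras. They test a prime ideal against the vertices of the graph. The vertices outside the ideal form a maximal tail, and the tail determines the ideal unless it contains a cycle without exits, in which case a prime of $K[x,x^{-1}]$ enters as a parameter. Primitivity then amounts to a directedness condition together with the absence of such a cycle. We follow this scheme, with words in place of vertices and periodic words in place of cycles without exits. The new feature is that a monomial algebra has no ghost edges with which to go back along a path. As a result, directedness has to hold with uniform bounds, and this turns out to force either uniform recurrence or exponential growth.

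Some ingredients are known. The results of Section 2 and the description of the radical by uniformly recurrent words belong to the standard theory \cite{BBL}; we include short proofs. Languages like that of Section 5 have appeared before: Weiss \cite{W} constructed a transitive subshift of zero entropy with dense periodic points, and Bell and Smoktunowicz \cite{BS} a prime monomial algebra of GK dimension two with unbounded matrix images. What is new is the obstruction to primitivity. Rings primitive on one side only were first found by Bergman \cite{Be}; see also Irving \cite{I}.

The paper is arranged in five sections. Section 1 fixes the terminology. In Section 2 we relate prime ideals to maximal tails of words, and analyze the uniformly recurrent tails.

Section 3 contains the characterization of primitive monomial algebras. Its core is a lemma which extracts a prefix code from the uniform directedness condition. The section ends with the one-sided example.

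In Section 4 we show that, under subexponential growth, the primitive ideals are parametrized by uniformly recurrent tails and nonzero primes of $K[x,x^{-1}]$ (Theorem \ref{correspondence}). This identifies all the exceptions to the trichotomy which have subexponential growth. One of GK dimension two is built in Section 5, where its whole prime spectrum is computed.

\section{Preliminaries}

Throughout, $K$ is an arbitrary field, algebras are unital, and $\Sigma$ is a finite alphabet. We write $\Sigma^*$ for the set of words over $\Sigma$, $\eps$ for the empty word, and $|w|$ for the length of $w$. If $w=svt$, then $v$ is a \emph{factor} of $w$, and we say that $w$ \emph{contains} $v$. Otherwise $w$ \emph{avoids} $v$. The letters of $w$ occupy the positions $1,\dots,|w|$. A \emph{prefix code} is a set of nonempty words none of which is a proper prefix of another. We order words first by length and then lexicographically. This is a well-ordering compatible with concatenation.

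By a \emph{language} we always mean a nonempty set $L\subseteq\Sigma^*$ which is closed under taking factors. The \emph{monomial algebra} $A=K[L]$ is the quotient of the free algebra $K\langle\Sigma\rangle$ by the span of the words outside $L$. It has basis $L$ and is graded by length. Every finitely generated monomial algebra has this form. We denote by $A_+$ the span of the nonempty words. The opposite algebra of $K[L]$ is the monomial algebra of the language of reversed words.

Let $p_L(n)$ be the number of words of length $n$ in $L$, and let $\gamma_L(n)=\sum_{k\le n}p_L(k)$. Then
$$\GK K[L]=\limsup_{n\to\infty}\frac{\log\gamma_L(n)}{\log n}.$$
We say that $L$, or $K[L]$, has \emph{subexponential growth} if $\gamma_L(n)^{1/n}\to1$.

\begin{examples}
The language $\Sigma^*$ gives the free algebra, and $\{\eps\}$ gives $K$. For a nonempty word $u$, let $F(u)$ be the set of factors of the powers of $u$. Languages of the form $F(u)$ are called \emph{periodic}. When $u$ is a single letter, $K[F(u)]$ is a polynomial ring in one variable.
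\end{examples}

Two words $v,v'$ are \emph{congruent} with respect to $L$, written $v\sim v'$, if
$$svt\in L\iff sv't\in L\qquad\text{for all } s,t\in\Sigma^*.$$
This equivalence relation is compatible with concatenation, and a word congruent to a word of $L$ belongs to $L$.

\begin{lemma}\label{support}
Every nonzero ideal of $K[L]$ contains an element $\sum_{v\in V}c_vv$, where $V\subseteq L$ is a finite nonempty set of pairwise congruent words and all the $c_v\in K$ are nonzero.
\end{lemma}
\begin{proof}
Take a nonzero element of the ideal whose support $V$ has the least possible size. Multiply it by a word $s$ on the left and by a word $t$ on the right. The words $svt$ with $v\in V$ are distinct, so by minimality either all or none of them belong to $L$.
\end{proof}

\section{Prime ideals and maximal tails}

Let $A=K[L]$. For a language $M\subseteq L$, the span $I_M$ of $L\setminus M$ is an ideal, and $A/I_M=K[M]$. In the other direction, a proper ideal $I$ gives the language
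$$M(I)=\{w\in L\mid w\notin I\}.$$
Here $I_{M(I)}\subseteq I$, and $I/I_{M(I)}$ contains no word of $M(I)$. In this section we see what this says about $I$ when $M(I)$ is uniformly recurrent.

\begin{definitions}
Adapting the terminology of \cite{APS}, we call a language $M$ a \emph{maximal tail} if for all $v,w\in M$ there is a word $z$ with $vzw\in M$. We say that $M$ is \emph{uniformly recurrent} if, for every $w\in M$, all sufficiently long words of $M$ contain $w$. A \emph{uniform tail} is an infinite uniformly recurrent language. The set of uniform tails contained in $L$ is denoted by $\U(L)$. The periodic ones form the subset $\U_\tau(L)$, and the others form $\U_\gamma(L)$.
\end{definitions}

Periodic languages are uniform tails. A uniform tail is a maximal tail, since a long word in it contains $v$ in its first half and $w$ in its second half.

\begin{lemma}\label{prime}
The algebra $K[L]$ is prime if and only if $L$ is a maximal tail.
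\end{lemma}
\begin{proof}
If $K[L]$ is prime and $v,w\in L$, then $vK[L]w\ne0$, so some word $vzw$ lies in $L$. Conversely, let $L$ be a maximal tail, and let $v,w$ be the largest words in the supports of two nonzero elements $\xi,\eta$. If $vzw\in L$, then this word has a nonzero coefficient in $\xi z\eta$.
\end{proof}

\begin{lemma}\label{aperiodic}
Let $L$ be a uniform tail which is not periodic. Then every nonzero ideal of $A=K[L]$ contains all sufficiently long words, and $A$ is left and right primitive.
\end{lemma}
\begin{proof}
Suppose that $v>v'$ are congruent words of $L$. The least word in any congruence class of $L$ avoids $v$, so its length is bounded. Hence $L$ has finitely many classes. A long word of $L$ then has two congruent prefixes $s$ and $su$, with $u\neq\eps$. It follows that $su^k\sim s$, and so $u^k\in L$, for all $k$. By uniform recurrence $L=F(u)$, a contradiction.

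Thus distinct words of $L$ are not congruent. By Lemma \ref{support} every nonzero ideal contains a word of $L$, and therefore all long words.

Let $\theta$ be the sum of the letters. Then $\theta^n$ is the sum of the words of length $n$ in $L$, so it is nonzero. A right inverse of $1-\theta$ would have $\theta^n$ as its component of degree $n$ for every $n$, which is impossible. So $1-\theta$ lies in a maximal right ideal, and there is a simple right module with a nonzero vector fixed by $\theta$. Its annihilator contains no power of $\theta$, hence it is zero. The left side is symmetric.
\end{proof}

Periodic tails play the part of the cycles without exits in \cite{APS}. We write $\Spec(K[x,x^{-1}])^*$ for the set of nonzero prime ideals of $K[x,x^{-1}]$, all of which are maximal.

\begin{lemma}\label{periodic}
Let $u$ be a word of length $d\geq 1$ which is not a proper power, and let $B=K[F(u)]$. Then $B$ embeds in $\mathbb{M}_d(K[x])$, and its prime ideals are $0$, $B_+$ and the pairwise distinct ideals
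$$P_{\mathfrak q}=B\cap\mathbb{M}_d(\mathfrak q),\qquad \mathfrak q\in\Spec(K[x,x^{-1}])^*.$$
The ideal $P_{\mathfrak q}$ contains no word of $F(u)$, and $B/P_{\mathfrak q}\cong\mathbb{M}_d(K[x,x^{-1}]/\mathfrak q)$. Moreover $\bigcap_{\mathfrak q}P_{\mathfrak q}=0$, and $B$ is neither left nor right primitive.
\end{lemma}
\begin{proof}
Write $u=c_0\cdots c_{d-1}$, and read the indices of letters and of matrix units modulo $d$. For a word $w$ of length $n$ put
$$\rho(w)=\sum x^{\lfloor (i+n)/d\rfloor}E_{i,i+n},$$
where the sum runs over those $0\le i<d$ with $w=c_i\cdots c_{i+n-1}$. This map is multiplicative and vanishes on the words outside $F(u)$. Each summand determines the pair $(i,n)$, so $\rho$ induces an embedding of $B$, which we treat as an inclusion.

The $d$ cyclic shifts of $u$ are distinct. Hence for $w\in F(u)$ with $n\ge d$ the sum has exactly one term, and it follows that $x^2\mathbb{M}_d(K[x])\subseteq B$. The sum of the words of length $d$ is the scalar matrix $x$. Thus $x$ is a central element of $B$, and $B[x^{-1}]=\mathbb{M}_d(K[x,x^{-1}])$.

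A prime ideal which contains a word of $F(u)$ contains all long words, and so it equals $B_+$. A prime ideal which contains $x$ contains $x^3\mathbb{M}_d(K[x])$, hence all long words, so it also equals $B_+$. The remaining primes correspond to the primes of the central localization $B[x^{-1}]$. They are $0$ and the ideals $P_{\mathfrak q}$. Since $x$ is invertible modulo $\mathfrak q$, already $x^2\mathbb{M}_d(K[x])$ maps onto $\mathbb{M}_d(K[x,x^{-1}]/\mathfrak q)$. The $P_{\mathfrak q}$ have zero intersection because the $\mathfrak q$ do.

Finally, $x$ would act bijectively on a faithful simple $B$-module. That module would then be simple over $\mathbb{M}_d(K[x,x^{-1}])$, and so finite dimensional. This is impossible, as $B$ is infinite dimensional.
\end{proof}

\section{Primitive monomial algebras}

We now introduce the strengthening of the maximal tail condition which governs primitivity.

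\begin{definitions}
A language $L$ satisfies \emph{Condition} (R) if there are a nonempty set $T\subseteq L$ and a function $N\colon L\to\mathbb{N}$ with the following property:
\begin{quote}
for all $w\in L$ and $y\in T$ there is a word $u$ such that $u$ contains $w$, $|u|\le N(w)$ and $uy\in T$.
\end{quote}
The point is that the bound does not depend on $y$. \emph{Condition} (R$'$) is defined in the same way, with $yu\in T$ in place of $uy\in T$.
\end{definitions}

A language satisfying either condition is infinite, unless it is $\{\eps\}$.

\begin{lemma}\label{necessary}
If $P$ is a right primitive ideal of $A=K[L]$, then the language $M(P)$ satisfies Condition {\rm (R)}.
\end{lemma}
\begin{proof}
Let $S$ be a simple right module with annihilator $P$, and fix $0\ne m\in S$. Put $T=\{y\in L\mid my\ne0\}$, so that $\eps\in T\subseteq M(P)$.

Let $w\in M(P)$. Since $S=mA$ and $Sw\ne0$, the submodule $mAwA$ is nonzero, so it equals $S$. Hence $m=m\xi$, where $\xi$ is a linear combination of finitely many words containing $w$. Let $N(w)$ be the largest of their lengths. If $y\in T$, then $m\xi y=my\ne0$. So $muy\ne0$ for one of these words $u$, that is, $uy\in T$.
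\end{proof}

The next lemma is the main tool of the paper. When uniform recurrence fails, there is a word which can be avoided for as long as we please, and which can also be made to appear at will. We use it as a marker, to produce words that can be decoded uniquely.

\begin{lemma}\label{code}
Let $L$ be a language which satisfies Condition {\rm (R)} and is not uniformly recurrent. For each $n\ge1$ let $V_n\subseteq L$ be a finite set of pairwise congruent words, and let $v_n\in V_n$. Then there are pairwise disjoint sets of words $C_n$ whose union is a prefix code, finite sets $\Pi_n$ of pairs of words, and a set $T'\subseteq L$ with $\eps\in T'$, such that for every $n$:
\begin{enumerate}[{\rm (i)}]
\item $svt\in C_n$ for all $(s,t)\in\Pi_n$ and $v\in V_n$;
\item for each $y\in T'$ there is $(s,t)\in\Pi_n$ with $sv_nty\in T'$;
\item distinct pairs $(s,t)\in\Pi_n$ give non-congruent words $sv_nt$.
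\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ and $N(\cdot)$ be as in Condition (R). Choose $w\in L$ which is avoided by arbitrarily long words of $L$, and put $N=N(w)$. For $e\ge1$, an \emph{$e$-filler} is a concatenation of $e$ words, each of which contains $w$ and has length at most $N$. Its length lies between $e$ and $eN$. By Condition (R), for all $y\in T$ and $e\geq 1$ there is an $e$-filler $g$ with $gy\in T$.

Choose $\mu\in L$ of length $2N$ which avoids $w$. A factor of length $2N$ of a filler contains one of its pieces, and hence contains $w$. Therefore \emph{no filler contains $\mu$}. Put $D=N(\mu)\ge2N$.

\medskip

\emph{Step 1: closing words.} Call $r$ a \emph{closing word} if $r=gr'$, where $g$ is a $2N$-filler and $|r'|\le D$, and if $\mu$ occurs exactly once in $r$, as a suffix. There are finitely many closing words. They have two properties.
\begin{enumerate}[(a)]
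\item If $g'$ is a filler and $r$ is a closing word, then the only occurrence of $\mu$ in $g'r$ is the suffix.
\item For each $y\in T$ there are a closing word $r$ and a word $r_0$ with $|r_0|<D$ such that $rr_0y\in T$.
\end{enumerate}
For (a), note that $|g|\ge|\mu|$, so an occurrence beginning in $g'$ would lie inside the filler $g'g$. For (b), choose a word $h$ containing $\mu$, with $|h|\le D$ and $hy\in T$, and then a $2N$-filler $g$ with $ghy\in T$. Write $gh=rr_0$, where $r$ is the shortest prefix ending in $\mu$. As $g$ avoids $\mu$, the word $r$ is longer than $g$, and (b) follows.

Let $T_0$ be the set of words $y$ such that $ry\in T$ for some closing word $r$. Then $T_0\subseteq L$, and $T_0\ne\emptyset$ by (b).

\medskip

\emph{Step 2: the code.} Put $e_1=D$ and $e_{n+1}=e_nN+4D$. The intervals
$$J_n=[e_n-D,\ e_nN+2D]$$
are pairwise disjoint. Put $E_n=e_nN+2D+N(v_n)+\max_{v\in V_n}|v|$. Let $C_n$ be the set of words $u$ such that:
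\begin{enumerate}[(1)]
\item some occurrence of $\mu$ in $u$ begins after position $D$, and the first such occurrence begins at a position in $J_n$;
\item exactly one occurrence of $\mu$ in $u$ begins after position $E_n$, and it is a suffix of $u$.
\end{enumerate}
Suppose that $u\in C_n$ is a prefix of $u'\in C_{n'}$. The first occurrence of $\mu$ beginning after position $D$ is the same in both words, so $n=n'$ by (1). Then $u=u'$ by (2). Thus the $C_n$ are pairwise disjoint, and their union is a prefix code.

\medskip

\emph{Step 3: the pairs.} Fix $n$ and $y\in T_0$, and take a closing word $r$ with $ry\in T$. Staying inside $T$, prepend to $ry$ the following words, in this order:
\begin{itemize}
\item an $E_n$-filler $g_2$;
\item a word $z'v_nz''$ of length at most $N(v_n)$;
\item a word $h$ which contains $\mu$ and has length at most $D$;
\item an $e_n$-filler $g_1$.
\end{itemize}
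By (b) there is then a word $r_0$, with $|r_0|<D$, such that
$$r_0\,g_1\,h\,z'v_nz''\,g_2\,r\,y\in T_0.$$
Put $s=r_0g_1hz'$ and $t=z''g_2r$. The lengths of $s$ and $t$ are bounded independently of $y$. So the set $\Pi_n$ of all pairs $(s,t)$ obtained in this way is finite, and (ii) holds with $T_0$ in place of $T'$.

We check (i). Let $v\in V_n$ and $u=svt$. The occurrence of $\mu$ inside $h$ begins after position $e_n\ge D$, and not after position $|r_0g_1h|\le e_nN+2D$. Any occurrence beginning after position $D$ misses $r_0$ and cannot lie inside $g_1$. So it ends after position $e_n$, and it begins after position $e_n-D$. This proves (1). Next, $|svz''|\le E_n$, so an occurrence beginning after position $E_n$ lies in $g_2r$. By (a) it is the suffix of $u$. That suffix lies in $r$, so it does begin after position $|g_2|\ge E_n$. This proves (2).

Finally, let $T'$ be the set of words congruent to a prefix of a word of $T_0$. Then $\eps\in T'\subseteq L$, and (ii) passes from $T_0$ to $T'$. Keep in $\Pi_n$ just one pair for each congruence class of words $sv_nt$. This achieves (iii), and it preserves (ii) because $T'$ is a union of congruence classes.
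\end{proof}

\begin{corollary}\label{entropy}
A language of subexponential growth which satisfies Condition {\rm (R)} is uniformly recurrent.
\end{corollary}
\begin{proof}
Suppose it is not, and apply Lemma \ref{code} with $V_n=\{\eps\}$ for all $n$. Let $c$ bound the lengths of the words $st$ with $(s,t)\in\Pi_1\cup\Pi_2$. Start from $\eps\in T'$ and use (ii) $k$ times. For each $(n_1,\dots,n_k)\in\{1,2\}^k$ we obtain a word of $L$ in $C_{n_1}\cdots C_{n_k}$, of length at most $ck$. Since $C_1$ and $C_2$ are disjoint and their union is a prefix code, different sequences give different words. Hence $\gamma_L(ck)\ge2^k$ for all $k$, a contradiction.
\end{proof}

We can now prove the counterpart of \cite[Theorem 4.6]{APS}.

\begin{theorem}\label{criterion}
Let $L$ be a language and $K$ a field. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $K[L]$ is right primitive.
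\item $L$ satisfies Condition {\rm (R)} and is not periodic.
\end{enumerate}
Likewise, $K[L]$ is left primitive if and only if $L$ satisfies Condition {\rm (R$'$)} and is not periodic.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Apply Lemma \ref{necessary} with $P=0$, and Lemma \ref{periodic}.

(ii) $\Rightarrow$ (i). Write $A=K[L]$. The case $L=\{\eps\}$ is trivial, so let $L$ be infinite. By Lemma \ref{aperiodic} we may assume that $L$ is not uniformly recurrent. Let $V_1,V_2,\dots$ list all the finite nonempty sets of pairwise congruent words of $L$. Choose $v_n\in V_n$ and apply Lemma \ref{code}.

For each $y\in T'$ and each $n$, choose a pair $(s,t)\in\Pi_n$ with $sv_nty\in T'$, and put $u_n(y)=sv_nt$. Let $Z\subseteq T'$ be the smallest set which contains $\eps$ and contains $u_n(y)y$ for all $y\in Z$ and all $n$. Every nonempty word of $Z$ has the form $u_{n'}(y')y'$ with $y'\in Z$. The prefix code property therefore gives, for $u\in C_n$ and any word $y$,
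\begin{equation}\label{parse}
uy\in Z\iff y\in Z\ \text{ and }\ u=u_n(y).
\end{equation}

Let $\varphi\colon A\to K$ be the linear map which takes the value $1$ on the words of $Z$ and $0$ on all other words. For $v\in V_n$ put
$$\xi_{n,v}=\sum_{(s,t)\in\Pi_n}svt.$$
We compute $\varphi(\xi_{n,v}y)$ for a word $y$. If $y\notin Z$, it is zero by \eqref{parse}. Let $y\in Z$, and write $u_n(y)=s'v_nt'$ with $(s',t')\in\Pi_n$. By \eqref{parse}, a pair $(s,t)$ contributes exactly when $svt=s'v_nt'$. This equality implies $sv_nt\sim s'v_nt'$, so $(s,t)=(s',t')$ by Lemma \ref{code} (iii), and then $v=v_n$. Hence, for every word $y$,
$$\varphi(\xi_{n,v_n}y)=\varphi(y),\qquad \varphi(\xi_{n,v}y)=0\quad (v\ne v_n).$$
So the right ideal $\mathfrak a=\{\xi\in A\mid\varphi(\xi A)=0\}$ contains $1-\xi_{n,v_n}$, and it contains $\xi_{n,v}$ for $v\ne v_n$. It is proper because $\varphi(1)=1$.

Let $I$ be a nonzero ideal. By Lemma \ref{support}, it contains an element $\eta=\sum_{v\in V_n}c_vv$ with $c_{v_n}\ne0$, for some $n$. Then $I$ contains
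$$\sum_{(s,t)\in\Pi_n}s\eta t=\sum_{v\in V_n}c_v\xi_{n,v}\in c_{v_n}+\mathfrak a,$$
so $I+\mathfrak a=A$. We finish with the usual comaximality argument (compare \cite[(11.28)]{L}). A maximal right ideal $\mathfrak m\supseteq\mathfrak a$ contains no nonzero two-sided ideal, so $A/\mathfrak m$ is a faithful simple module.

The last assertion follows by reversing words.
\end{proof}

\begin{remark}
Suppose that $L$ is a maximal tail with finitely many congruence classes. For $w,y\in L$, a word $z$ with $wzy\in L$ can be chosen to depend only on $w$ and on the class of $y$. So Condition (R) holds with $T=L$, and similarly so does (R$'$). We thus recover the theorem of \cite{BC} that a prime automaton algebra is primitive or PI.
\end{remark}

For Leavitt path algebras primitivity is left-right symmetric \cite[Theorem 4.6]{APS}. For monomial algebras it is not. In the following example each letter carries some information about the letters to its right. This costs nothing when words are built from right to left, but it is an obstacle in the other direction.

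\begin{theorem}\label{onesided}
There is a language $L$ on eight letters such that, for every field $K$, the algebra $K[L]$ is right primitive but not left primitive.
\end{theorem}
\begin{proof}
Let $\nu$ be the $2$-adic valuation. Fix a sequence $\kappa(0),\kappa(1),\dots$ of positive integers in which every positive integer appears infinitely often. Let $\Sigma=\{a,b\}\times\{0,1\}\times\{0,1\}$. For a map $\sigma\colon\mathbb{Z}\to\{a,b\}$ and an integer $i<0$, put $j=\nu(i)$ and
$$\omega_\sigma(i)=\big(\sigma(i),\ j\bmod 2,\ \beta_\sigma(i)\big),$$
where $\beta_\sigma(i)=1$ if $\sigma(i+1)\cdots\sigma(i+j)$ contains $a^{\kappa(j)}$, and $\beta_\sigma(i)=0$ otherwise. Write $\omega_\sigma[p,q]=\omega_\sigma(p)\cdots\omega_\sigma(q)$. Let $L$ consist of $\eps$ and all the words $\omega_\sigma[p,q]$ with $p\le q<0$. It is not periodic, since the first coordinates are arbitrary. By Theorem \ref{criterion}, it suffices to show that (R) holds and (R$'$) fails.

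\medskip

\emph{Condition {\rm (R)} holds.} Let $T$ be the set of words $\omega_\sigma[r,-1]$ with $r<0$. Given $w=\omega_\tau[p,q]$, choose $J$ larger than $\nu(i)$ for all $p\le i\le q$. Given $y=\omega_\sigma[r,-1]$, choose a multiple $h$ of $2^J$ with
$$r-2^J\le q+J+h<r.$$
Take $\sigma'$ which agrees with $\sigma$ on $[r,\infty)$ and satisfies $\sigma'(i+h)=\tau(i)$ for $p\le i\le q+J$. Then $\omega_{\sigma'}[r,-1]=y$. Also $\omega_{\sigma'}[p+h,q+h]=w$, because $\nu(i+h)=\nu(i)$ for $p\le i\le q$. So $u=\omega_{\sigma'}[p+h,r-1]$ contains $w$, and $uy\in T$. Its length is at most $q-p+J+2^J$, which does not depend on $y$.

\medskip

\emph{Condition {\rm (R$'$)} fails.} We first observe that a word $\omega_\sigma[p,q]$ of length at least $2^{j+2}$ determines $p$ modulo $2^{j+1}$. Indeed, suppose that it also equals $\omega_\tau[p',q']$, with $g=\nu(p-p')\le j$. Choose $0\le s<2^{g+2}$ with $\nu(p+s)=g+1$. Then $\nu(p'+s)=g$, so the second coordinates disagree.

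Now suppose that $T$ and $N(\cdot)$ satisfy (R$'$). Choose a letter $c\in L$ with first coordinate $b$, and put $N_1=N(c)$ and $k=2N_1$. Choose $w\in L$ whose first coordinates spell $a^k$, and put $N_2=N(w)$. Fix $j\ge N_1+N_2$ with $\kappa(j)=k$. Starting from any $y_0\in T$, choose words $u_1,u_2,\dots$, each containing $c$ and of length at most $N_1$, such that all the words $y_n=y_0u_1\cdots u_n$ lie in $T$.

Take $n_0$ with $|y_{n_0}|\ge2^{j+2}$. By the observation, there is $e>|y_{n_0}|$ such that $\nu(p+e-1)=j$ whenever a word $\omega_\sigma[p,q]$ begins with $y_{n_0}$. Hence, for every word of $L$ which begins with $y_{n_0}$ and has length at least $e+j$:
\begin{quote}
the $e$-th letter has third coordinate $1$ if and only if the first coordinates in positions $e+1,\dots,e+j$ contain $a^k$.
\end{quote}
Let $n$ be least with $|y_n|\ge e$. The first coordinates of $u_nu_{n+1}\cdots$ avoid $a^k$. Applying the statement above to a long word $y_{n'}$, we see that the $e$-th letter of $y_n$ has third coordinate $0$.

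On the other hand, there is a word $u$ containing $w$, with $|u|\le N_2$ and $y_nu\in T$. In $y_nu$, this occurrence of $w$ lies within the positions $e+1,\dots,e+N_1+N_2$. Prolonging $y_nu$ inside $T$, we see that the $e$-th letter of $y_n$ has third coordinate $1$. This is a contradiction.
\end{proof}

\section{The primitive spectrum correspondence}

Under subexponential growth the asymmetry disappears, and all the primitive ideals can be listed. The answer has the same shape as the description of the prime spectrum in \cite[Theorem 3.8]{APS}.

\begin{theorem}\label{correspondence}
Let $A=K[L]$ have subexponential growth. Then the left and the right primitive ideals of $A$ coincide, and there is a bijection
$$\U_\gamma(L)\ \cup\ \big(\U_\tau(L)\times\Spec(K[x,x^{-1}])^*\big)\longleftrightarrow\Prim(A)\setminus\{A_+\}.$$
It sends $M\in\U_\gamma(L)$ to $I_M$, and a pair $(M,\mathfrak q)$ to the preimage in $A$ of the ideal $P_{\mathfrak q}$ of $K[M]$.
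\end{theorem}
\begin{proof}
By Lemmas \ref{aperiodic} and \ref{periodic}, each of the listed ideals $P$ is left and right primitive, and $M(P)=M$. So they are pairwise distinct, and different from $A_+$.

Let $P\ne A_+$ be right primitive, and put $M=M(P)\ne\{\eps\}$. By Lemma \ref{necessary} and Corollary \ref{entropy}, $M$ is a uniform tail. Now $P/I_M$ is a right primitive ideal of $K[M]$ which contains no word of $M$. If $M$ is not periodic, this ideal is zero by Lemma \ref{aperiodic}. If $M$ is periodic, it is one of the $P_{\mathfrak q}$ by Lemma \ref{periodic}. The same argument applies to left primitive ideals, after reversing words.
\end{proof}

\begin{corollary}\label{subexp}
Let $L\ne\{\eps\}$ have subexponential growth. Then $K[L]$ is left primitive if and only if it is right primitive, if and only if $L$ is a uniform tail which is not periodic.
\end{corollary}
\begin{proof}
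In Theorem \ref{correspondence}, the zero ideal can only arise as $I_M$ with $M=L\in\U_\gamma(L)$.
\end{proof}

\begin{corollary}\label{exceptions}
Let $A=K[L]$ have subexponential growth. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $A$ is prime and semiprimitive, and it is neither primitive nor PI.
\item $L$ is a maximal tail, it is the union of the members of $\U(L)$, and it is not uniformly recurrent.
\end{enumerate}
In this case $\U(L)$ is infinite.
\end{corollary}
\begin{proof}
By Theorem \ref{correspondence} and Lemma \ref{periodic}, the Jacobson radical of $A$ is $A_+\cap\bigcap_{M\in\U(L)}I_M$. This is the span of the nonempty words which lie in no member of $\U(L)$.

(i) $\Rightarrow$ (ii). We have $L\ne\{\eps\}$. Lemma \ref{prime} and the description of the radical give the first two assertions, and in particular $L$ is infinite. If $L$ were uniformly recurrent, $A$ would be primitive or PI by Lemmas \ref{aperiodic} and \ref{periodic}.

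(ii) $\Rightarrow$ (i). The algebra $A$ is prime and semiprimitive, and it is not primitive by Corollary \ref{subexp}. Given $M_1,\dots,M_r\in\U(L)$, choose $w_i\in L\setminus M_i$. Some word of $L$ contains all the $w_i$, and that word lies in no $M_i$. So $\U(L)$ is infinite.

If $\U(L)$ has a non-periodic member $M$, then the quotient $K[M]$ is primitive and not simple, so it is not PI by Kaplansky's theorem. Otherwise $\U(L)$ has members of arbitrarily large period $d$. Taking $\mathfrak q=(x-1)$ in Lemma \ref{periodic}, we see that $A$ maps onto $\mathbb{M}_d(K)$ for arbitrarily large $d$. In both cases $A$ is not PI.
\end{proof}

These exceptions cannot have quadratic growth. This is due to Bell and Smoktunowicz \cite{BS}. We give the short counting argument, since it shows that the example of the next section is optimal among monomial algebras.

\begin{proposition}\label{sharp}
If $L$ is as in Corollary {\rm \ref{exceptions}}, then $p_L(n)/n\to\infty$, and so $\gamma_L(n)/n^2\to\infty$.
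\end{proposition}
\begin{proof}
Take distinct $M_1,\dots,M_r\in\U(L)$. Two distinct uniform tails have only finitely many words in common. So there is $n_0$ such that no word of length $n_0$ lies in two of the $M_i$, and each $M_i$ omits some word of $L$ of length $n_0$.

Let $n>n_0$ and fix $i$. As $L$ is a maximal tail, it has a word $y$ which begins with a word of $M_i$ of length $n$, later contains a word of length $n_0$ outside $M_i$, and then continues for at least $n$ letters. Let $q>n$ be the position at which the first factor of $y$ of length $n_0$ outside $M_i$ ends.

For $n_0<e\le n$, consider the factor of $y$ of length $n$ whose $e$-th letter is at position $q$. Its first $n_0$ letters determine $i$. Its first factor of length $n_0$ outside $M_i$ then determines $e$. Hence $p_L(n)\ge r(n-n_0)$, and $r$ was arbitrary.
\end{proof}

\section{A counterexample in dimension two}

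Let $\Sigma=\{a,b\}$. We define words $u_j$ and choose integers $k_j$ recursively, by $u_0=a$, $u_1=b$ and
$$u_{j+1}=u_0^{k_j}u_1^{k_j}\cdots u_j^{k_j}\qquad(j\ge1),$$
subject to $k_j\ge|u_j|$ and $k_1<k_2<\cdots$. For instance, the choice $k_j=|u_j|$ gives $u_2=ab$ and $u_3=aabbabab$. For the rest of the paper,
$$L=\bigcup_{j\ge0}F(u_j),\qquad A=K[L],\qquad I_j=I_{F(u_j)}.$$
Since $k_j\to\infty$, each word of $L$ is a factor of $u_j$ for all large $j$. Moreover, an immediate induction on $j$ shows the following:
\begin{equation}\label{blocks}
\text{for } j>m\ge1,\ u_j \text{ is a product of words } u_0^ku_1^k\cdots u_m^k \text{ with } k\ge k_m.
\end{equation}
The exponent $k$ may vary from one of these words to the next.

\begin{lemma}\label{growth}
Let $n\ge1$, and let $m\geq 1$ be least with $k_m\ge n$. Then $p_L(n)\le4mn$. Moreover $\GK A=2$.
\end{lemma}
\begin{proof}
By \eqref{blocks}, every word of $L$ of length $n$ is a factor of a product of blocks $u_i^k$ with $i\le m$ and $k\ge n$. The indices $i$ run cyclically through $0,\dots,m$, and each block has length at least $n$. So the word meets at most two blocks.

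If it meets two blocks, it is determined by the index of the first one and by the number of letters taken from it. This gives at most $(m+1)n$ words. Otherwise it belongs to $F(u_i)$ for some $i\le m$.

For $i<m$ we have $|u_i|\le n$. This is clear if $m=1$, and otherwise $|u_i|\le|u_{m-1}|\le k_{m-1}<n$. Since $F(u_i)$ has at most $|u_i|$ words of each length, the indices $i<m$ contribute at most $mn$ words.

There remain the words of $F(u_m)$ which lie in no $F(u_i)$ with $i<m$. If $m=1$, the only one is $b^n$. If $m\ge2$, the powers of $u_m$ repeat periodically the $m$ blocks $u_i^{k_{m-1}}$, $i<m$, and such a word must cross one of the $m$ junctions in a period. It is determined by that junction and by its position in the word. So there are at most $mn$ of them. Altogether $p_L(n)\le(3m+1)n\le4mn$.

We have $k_j\ge|u_j|\ge2^{j-1}$, so $m\le2+\log_2n$, and hence $\GK A\le2$. The reverse inequality holds because $L$ contains all the words $a^ib^j$.
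\end{proof}

The next lemma is needed only for the finer structure of $A$.

\begin{lemma}\label{ideals}
Every nonzero ideal of $A$ contains $(I_0\cap\dots\cap I_m)^{m+2}$ for some $m\ge1$.
\end{lemma}
\begin{proof}
We first show that distinct words $v,v'\in L$ are not congruent. Suppose that they are. For large $j$ write $u_j=svt$, and put $u'=sv't\ne u_j$. Every product of copies of $u_j$ and $u'$ is congruent to a power of $u_j$, so it lies in $L$. As the growth is subexponential, $u_j$ and $u'$ satisfy a nontrivial relation. Two words which satisfy a nontrivial relation are powers of a common word $z$ \cite[Chapter 1]{Lo}. So $|v|-|v'|=|u_j|-|u'|$ is a nonzero multiple of $|z|$. But $u_j$ contains both $a^{k_{j-1}}$ and $b$, whence $|z|>k_{j-1}$. This is impossible for large $j$.

By Lemma \ref{support}, a nonzero ideal thus contains a word of $L$, and so it contains $u_m$ for some $m\ge1$. It remains to prove that $(I_0\cap\dots\cap I_m)^{m+2}\subseteq Au_mA$.

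Let $y\in L$ avoid $u_m$. An occurrence of $y$ in $u_j$, with $j>m$, covers none of the copies of $u_m$ displayed in \eqref{blocks}. So $y$ is a factor of
$$u_m\,u_0^k\cdots u_{m-1}^k\,u_m$$
for some $k\ge0$. Thus $m+1$ cuts divide $y$ into pieces belonging to $G=F(u_0)\cup\dots\cup F(u_m)$. Every factor of $y$ outside $G$ has a cut in its interior. Hence $y$ is not a product of $m+2$ words outside $G$. The words of $L\setminus G$ span $I_0\cap\dots\cap I_m$, so the proof is complete.
\end{proof}

Combining these lemmas with Section 4, we obtain the main result.

\begin{theorem}\label{main}
Let $K$ be a field, and let $f\colon\mathbb{N}\to[0,\infty)$ be nondecreasing and unbounded. There is a monomial $K$-algebra $A=K[L]$ on two generators with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\GK A=2$, and $\gamma_L(n)\le n^2f(n)$ for all large $n$.
\item $A$ is prime and semiprimitive. It is not PI, and it is neither left nor right primitive.
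\item Every simple $A$-module is finite dimensional, and every proper homomorphic image of $A$ is PI.
\item $A$ has classical Krull dimension two, and every prime ideal is an intersection of maximal ideals of finite codimension.
\end{enumerate}
\end{theorem}
\begin{proof}
In the construction above, choose the $k_j$ so that also $f(k_j)\ge8(j+1)$.

(i). Let $n>k_1$, and let $m$ be as in Lemma \ref{growth}. Then $m\ge2$ and $n>k_{m-1}$, so $f(n)\ge8m$ and $p_L(n)\le nf(n)/2$. Hence $\gamma_L(n)\le\gamma_L(k_1)+n^2f(n)/2$, which is at most $n^2f(n)$ for large $n$. The dimension was computed in Lemma \ref{growth}.

(ii). Any two words of $L$ are factors of one $u_j$, and $u_ju_j\in L$. So $L$ is a maximal tail. By definition it is a union of periodic tails. It is not uniformly recurrent, since it contains $b$ and all the powers of $a$. Now apply Corollaries \ref{subexp} and \ref{exceptions}.

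(iii) and (iv). By Lemma \ref{periodic}, $A/(I_0\cap\dots\cap I_m)$ embeds in a finite product of matrix algebras over $K[x]$. By Lemma \ref{ideals}, every proper image of $A$ is therefore an extension of a PI algebra by a nilpotent ideal, and so it is PI.

Lemma \ref{ideals} also shows that every nonzero prime ideal contains some $I_j$. By Lemma \ref{periodic}, the primes of $A$ are thus $0$, the ideals $I_j$, and maximal ideals of finite codimension, each of which properly contains some $I_j$. The same lemma shows that $I_j$ is an intersection of such maximal ideals, that every prime properly containing $I_j$ is maximal, and that $I_j$ is not primitive. Since $\bigcap_jI_j=0$ and $0$ is not primitive, the remaining assertions follow.
\end{proof}

\begin{remark}\label{steps}
The negative answer itself uses only a small part of the paper. The algebra is prime by Lemma \ref{prime}. It is semiprimitive and not PI because it is a subdirect product of matrix algebras over fields, of unbounded size (Lemma \ref{periodic}). If it had a faithful simple right module, then Lemma \ref{necessary} and Corollary \ref{entropy} would make $L$ either uniformly recurrent or of exponential growth. The first is false because $a^n\in L$ avoids $b$, and the second is false by Lemma \ref{growth}. Reversing words deals with left modules.
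\end{remark}

\begin{remark}
By Proposition \ref{sharp}, the function $f$ in Theorem \ref{main} cannot be replaced by a constant as long as the algebra is monomial. We do not know whether there is a non-monomial example of exactly quadratic growth. Nor does Theorem \ref{main} settle the dichotomy for noetherian or Goldie algebras of GK dimension two.
\end{remark}

\end{document}
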